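# Short proofs of the Han–Kim theorems on M-ideals of compact operators and norm attainment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Kim proved that $(\ell_p,Y)$, $1<p<\infty$, has the weak maximizing property whenever $\mathcal K(\ell_p,Y)$ is an M-ideal. They also proved diameter-two theorems for the domain $\ell_1$. We derive both of their M-ideal theorems from one norm identity, which follows directly from the definition of an M-ideal. We also give short proofs of their results on property strict $(M)$ for $c_0$ and on the adjoint compact perturbation property, and we remove their hypothesis that $Y$ contain no copy of $\ell_1$.

## 1. Introduction

Spaces are real or complex Banach spaces, and subspaces are closed. The compact operators $\mathcal K=\mathcal K(X,Y)$ form an **M-ideal** in $\mathcal L=\mathcal L(X,Y)$ if there is a projection $P$ of $\mathcal L^*$ onto $\mathcal K^\perp$ with $\|\varphi\|=\|P\varphi\|+\|\varphi-P\varphi\|$ for all $\varphi\in\mathcal L^*$. Write $\|T\|_e=\operatorname{dist}(T,\mathcal K)$. We use the following notions.

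- $(X,Y)$ has the **weak maximizing property** (WMP) [1] if $T\in\mathcal L$ attains its norm whenever $\|Tx_n\|\to\|T\|$ for some sequence $(x_n)\subset B_X$ that is not weakly null.
- $(X,Y)$ has the **adjoint compact perturbation property** (ACPP) if $T^*$ attains its norm whenever $\|T\|_e<\|T\|$.
- $(X,Y)$ has **property strict $(M)$** if $\limsup\|y+Tw_n\|<\limsup\|x+w_n\|$ whenever $\|T\|\le1$, $\|y\|<\|x\|$ and $(w_n)$ is weakly null.
- $X$ has the **Opial property** if $\limsup\|w_n\|<\limsup\|x+w_n\|$ whenever $x\ne0$ and $(w_n)$ is weakly null.
- $Y$ has the **local diameter two property** (LD2P) if every slice of $B_Y$ has diameter $2$.

### Known results

The principal results of Han and Kim [3] are the following. Theorem numbers in [3] and [5] refer to the arXiv versions, which are the versions I compare with.

**Theorem A** [3, Corollary 3.6]. *If $1<p<\infty$ and $\mathcal K(\ell_p,Y)$ is an M-ideal in $\mathcal L(\ell_p,Y)$, then $(\ell_p,Y)$ has the WMP.*

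**Theorem B** [3, Theorems 3.1 and 3.2]. *Let $X$ be reflexive. If $(X,Y)$ has property strict $(M)$, then it has the WMP. The converse holds for $Y=c_0$.*

**Theorem C** [3, Proposition 2.3, Theorem 2.4, Corollary 2.7].

1. *The pair $(\ell_1,\ell_1)$ fails the ACPP.*
2. *If $Y$ is infinite-dimensional and contains no isomorphic copy of $\ell_1$, and $(\ell_1,Y)$ has the ACPP, then $Y$ has the LD2P.*
3. *If $\mathcal K(\ell_1,Y)$ is an M-ideal in $\mathcal L(\ell_1,Y)$, then every infinite-dimensional subspace of a quotient of $Y$ has the LD2P.*

Theorem C(3) strengthens the non-reflexivity theorem of Lima, Oja, Rao and Werner [6, Theorem 2.12(a)]. The simplest earlier proofs I know are those of [3]. The recent paper [2] quotes the criterion in Theorem B from there.

### What is new

The main contribution is a direct proof of Theorem A, given in Section 2. The earlier proof is a chain of four steps:

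1. An approximation theorem of D. Werner [7] supplies suitable compact operators.
2. Kalton and Werner [5, Theorem 2.3] use these operators to obtain property $(M)$ for the pair.
3. Han and Kim combine $(M)$ with their property $(O)$ to obtain strict $(M)$.
4. Theorem B gives the WMP.

We replace the whole chain by Lemma 1 and one line of inequalities. No theorem about M-ideals is used, only the definition. The argument works for every reflexive domain with the Opial property.

The other proofs change as follows.

| Result | Proof in [3] | Proof here |
|---|---|---|
| B, converse | Two stages, with a decomposition and renormalization of the operator | One operator, built from selected coordinates |
| C(1) | Estimates for a signed, permuted infinite matrix | Lemma 3 applied to $(2^{-k})_k-e_n$ |
| C(2) | Rosenthal's theorem, Bishop–Phelps, and chord estimates in a slice | Rosenthal's theorem and Lemmas 2 and 3 |
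| C(3) | C(2), a heredity lemma, W. Werner's theorem [8], and two results of [6] | Lemmas 1 and 2, without Rosenthal's theorem |

The forward implication of Theorem B already has a one-line proof in [3]. I reproduce it and claim no improvement there.

Finally, the hypothesis on $\ell_1$ in C(2) is unnecessary.

**Theorem D.** *If $(\ell_1,Y)$ has the ACPP, then every infinite-dimensional subspace of $Y$ has the LD2P.*

Two ideas are borrowed. The step $P\omega=0$ in Lemma 1 is the standard argument for uniqueness of norm-preserving extensions from an M-ideal [4, Chapter I], and its use for norm attainment is in the spirit of [8]. The factors $1-1/n$ that prevent norm attainment are a standard device, and the test operators in Section 3 and Lemma 3 are simplified forms of those in [3].

Throughout, $\operatorname{Lim}$ denotes the limit along a fixed free ultrafilter on $\mathbb N$. For bounded sequences in a dual space it is taken in the weak\* topology.

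## 2. A norm identity, and Theorem A

**Lemma 1.** *Suppose $\mathcal K(X,Y)$ is an M-ideal in $\mathcal L(X,Y)$. Let $(x_n)\subset X$ and $(f_n)\subset Y^*$ be bounded, and put $\xi=\operatorname{Lim}x_n\in X^{**}$ and $f=\operatorname{Lim}f_n\in Y^*$. Then the functionals on $\mathcal L$ given by*
$$\varphi(S)=\operatorname{Lim}f_n(Sx_n),\qquad \psi(S)=\operatorname{Lim}\,(f_n-f)(Sx_n)$$
*satisfy*
$$\|\varphi\|=\|\xi\|\,\|f\|+\|\psi\|.$$

*Proof.* Along the ultrafilter, the bounded sequence $f_n-f$ tends to $0$ pointwise, hence uniformly on compact sets. So $\psi\in\mathcal K^\perp$.

The functional $\omega=\varphi-\psi$ is $S\mapsto\xi(S^*f)$. Testing it on rank-one operators gives $\|\omega|_{\mathcal K}\|=\|\omega\|=\|\xi\|\|f\|$. Since $P\omega$ vanishes on $\mathcal K$,
$$\|\omega\|=\|\omega|_{\mathcal K}\|\le\|\omega-P\omega\|=\|\omega\|-\|P\omega\|.$$
Thus $P\omega=0$, so $P\varphi=\psi$ and $\|\varphi\|=\|\omega\|+\|\psi\|$. ∎

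When $X$ is reflexive, we may normalize and pass to a subsequence. To prove the WMP it is then enough to show that
$$\|T\|=1,\quad x_n\in B_X,\quad \|Tx_n\|\to1,\quad x_n\to x\ne0\ \text{weakly}\tag{1}$$
implies $\|Tx\|=\|x\|$.

**Proof of Theorem A.** We use only that $X=\ell_p$ is reflexive and has the Opial property. The latter follows from the identity $\limsup\|x+w_n\|^p=\|x\|^p+\limsup\|w_n\|^p$ for weakly null $(w_n)$, which is clear for finitely supported $x$ and extends by density.

Assume (1). Choose $f_n\in B_{Y^*}$ with $f_n(Tx_n)=\|Tx_n\|$, and apply Lemma 1. Here $\xi=x$ and
$$\psi(S)=\varphi(S)-f(Sx)=\operatorname{Lim}f_n\big(S(x_n-x)\big).$$
By the Opial property, $\|\psi\|\le\limsup\|x_n-x\|<1$. Now
$$1=\varphi(T)\le\|Tx\|\,\|f\|+\|\psi\|\le\|x\|\,\|f\|+\|\psi\|=\|\varphi\|\le1 .$$
Equality holds throughout, and $f\neq0$ because $\|\psi\|<1$. Hence $\|Tx\|=\|x\|$. ∎

## 3. Proof of Theorem B

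Assume strict $(M)$ and (1). If $\|Tx\|<\|x\|$, the definition applied to $y=Tx$ and $w_n=x_n-x$ gives $1=\lim\|Tx_n\|<\limsup\|x_n\|\le1$, which is absurd. This is the argument of [3].

For the converse, suppose $(X,c_0)$ fails strict $(M)$. After passing to a subsequence, there are a contraction $T:X\to c_0$, vectors with $\|y\|<\|x\|$, and a weakly null sequence $(w_n)$ such that
$$s:=\lim\|y+Tw_n\|\ \ge\ \limsup\|x+w_n\|\ \ge\ \|x\|>\|y\|.$$

Let $k_n$ be a coordinate at which $y+Tw_n$ has largest modulus. Since $Tw_n\to0$ coordinatewise and $s>\|y\|$, we have $k_n\to\infty$. So the functionals $g_n(z)=(Tz)(k_n)$ form a weak\* null sequence in $B_{X^*}$. As $y(k_n)\to0$ and $g_n(x)\to0$, we get $|g_n(x+w_n)|\to s$. In particular $\|x+w_n\|\to s$.

Define $S:X\to c_0$ by
$$Sz=\big((1-\tfrac1n)\,g_n(z)\big)_n .$$
The norm of an element of $c_0$ is attained at some coordinate, so $\|Sz\|<\|z\|$ for every $z\neq0$. But the unit vectors $z_n=(x+w_n)/\|x+w_n\|$, defined for large $n$, satisfy $\|Sz_n\|\to1$ and converge weakly to $x/s\ne0$. So $(X,c_0)$ fails the WMP. ∎

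## 4. Proof of Theorem C

**Lemma 2.** *Suppose there is a weakly null net $(x_\alpha)\subset S_Y$ with $\limsup\|y+x_\alpha\|\le1$ for every $y\in B_Y$. Then $Y$ has the LD2P.*

*Proof.* Take $y$ in a slice $\Sigma=\{z\in B_Y:\operatorname{Re}g(z)>1-\delta\}$. For every $t<1$ close enough to $1$ we have $ty\in\Sigma$. The two points $t(y\pm x_\alpha)$ then eventually lie in $\Sigma$, and their distance is $2t$. ∎

Recall that operators $T:\ell_1\to Y$ correspond to bounded sequences $(Te_n)$ in $Y$, with $\|T\|=\sup\|Te_n\|$ and $\|T^*f\|=\sup|f(Te_n)|$.

**Lemma 3.** *Suppose $(\ell_1,Y)$ has the ACPP. If $y\in Y$, $(x_n)\subset B_Y$ and $\|y+x_n\|\to r>1$, then there is $f\in B_{Y^*}$ such that $f(y+x_n)\to r$ along a subsequence.*

*Proof.* We may assume $y+x_n\neq0$ for all $n$. Put
$$Te_n=t_n(y+x_n),\qquad t_n=\frac{1-1/n}{\|y+x_n\|}.$$
Then $\|T\|=1$ and $t_n\to1/r$. Subtract from $T$ the finite-rank operator that sends $e_n$ to $Te_n$ for $n<N$ and to $t_ny$ for $n\ge N$. This gives $\|T\|_e\le\sup_{n\ge N}t_n<1$ for large $N$.

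By the ACPP, $\sup_n|f(Te_n)|=1$ for some $f\in B_{Y^*}$. Every term is less than $1$, so $f(Te_n)$ tends to a scalar of modulus one along a subsequence. Divide $f$ by that scalar. ∎

**Proof of C(1).** Let $y=(2^{-k})_{k\ge1}\in S_{\ell_1}$, so that $\|y-e_n\|\to2$. If the ACPP held, Lemma 3 would give $f\in B_{\ell_\infty}$ with $f(y-e_n)\to2$ along a subsequence. This forces $f(y)=1$, hence $f=(1,1,\dots)$. But then $f(y-e_n)=0$ for all $n$. ∎

**Proof of C(2).** Rosenthal's theorem says that in a space containing no copy of $\ell_1$, every bounded sequence has a weakly Cauchy subsequence. Apply it to a bounded separated sequence and normalize successive differences. This gives a weakly null sequence $(x_n)\subset S_Y$.

Let $y\in B_Y$. If $\|y+x_n\|\to r>1$ along a subsequence, Lemma 3 gives $f\in B_{Y^*}$ with $f(y)=r$, which is impossible. So Lemma 2 applies. ∎

For C(3) and Theorem D we use the following condition on a space $V$, a form of asymptotic uniform flatness:
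$$\limsup_\alpha\|y+x_\alpha\|\le1\quad\text{for all }y\in B_V\text{ and all weakly null nets }(x_\alpha)\subset B_V.\tag{F}$$
Condition (F) passes to subspaces, and the unit sphere of every infinite-dimensional space contains a weakly null net. By Lemma 2, **(F) implies that every infinite-dimensional subspace of $V$ has the LD2P.**

**Proof of C(3).** Apply Lemma 1 with $X=\ell_1$ and $x_n=e_n$, for which $\|\xi\|=1$. For bounded $(h_n)\subset Y^*$, the functional $S\mapsto\operatorname{Lim}h_n(Se_n)$ has norm $\operatorname{Lim}\|h_n\|$, because the vectors $Se_n\in B_Y$ can be chosen independently. So Lemma 1 reads
$$\operatorname{Lim}\|f_n\|=\|f\|+\operatorname{Lim}\|f_n-f\|,\qquad f=\operatorname{Lim}f_n,\tag{2}$$
for every bounded $(f_n)\subset Y^*$. (This is a version of property $(m_1^*)$ of [5].) If $V=Y/Z$, then (2) also holds in $V^*=Z^\perp$. We show that $V$ satisfies (F).

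Let $y$ and $(x_\alpha)$ be as in (F), and put $r=\limsup\|y+x_\alpha\|$. Choose $g_\alpha\in B_{V^*}$ with $g_\alpha(y+x_\alpha)=\|y+x_\alpha\|$. Passing to a subnet, assume that $\|y+x_\alpha\|\to r$ and $g_\alpha\to g$ weak\*. Choose indices $\alpha_n$ successively so that $u_n=x_{\alpha_n}$ and $f_n=g_{\alpha_n}$ satisfy
$$|f_n(y+u_n)-r|<\tfrac1n,\qquad |g(u_n)|<\tfrac1n,\qquad |(f_n-g)(u_k)|<\tfrac1n\quad(k<n).$$
Then $f=\operatorname{Lim}f_n$ satisfies $f(u_k)=g(u_k)\to0$. By (2),
$$r=f(y)+\operatorname{Lim}\,(f_n-f)(u_n)\le\|f\|+\operatorname{Lim}\|f_n-f\|\le1 .\qquad∎$$

## 5. Proof of Theorem D

We show that the ACPP for $(\ell_1,Y)$ implies (F) for $Y$. As in C(1), we build a vector $y$ as a series whose terms point against the perturbing vectors.

Suppose (F) fails for some $y_1\in B_Y$ and some weakly null net $(x_\alpha)\subset B_Y$. By Tychonoff's theorem we may pass to a subnet such that
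$$\tau(z)=\lim_\alpha\|z+x_\alpha\|$$
exists for every $z\in Y$, and $\tau(y_1)>1$. The function $\tau$ is convex and $1$-Lipschitz, hence weakly lower semicontinuous.

Put $\varepsilon_n=c/n!$ and $\delta_n=\sum_{k>n}\varepsilon_k$, where $c>0$ is so small that $\tau(y_1)>1+2\delta_0$. Note that $\delta_n/\varepsilon_n\to0$.

Given $y_1,\dots,y_n$, choose a term $u_n$ of the net so far out that
$$\big|\,\|y_k+u_n\|-\tau(y_k)\big|<\tfrac1n\quad(k\le n),\qquad \tau(y_n-\varepsilon_nu_n)>\tau(y_n)-\varepsilon_{n+1}.\tag{3}$$
Set $y_{n+1}=y_n-\varepsilon_nu_n$. Then $(y_n)$ converges to some $y$, and $\|y-y_{n+1}\|\le\delta_n$ for $n\geq 0$. The number $r=\tau(y)$ satisfies
$$r\ge\tau(y_1)-\delta_0>1+\delta_0\ge\|y\|.\tag{4}$$

The first condition in (3) gives $\lim_m\|y_k+u_m\|=\tau(y_k)$ for every $k$. Since $y_k\to y$, also $\|y+u_m\|\to r$. Summing the second condition from $n$ onwards gives $\tau(y_n)\le r+\delta_n$.

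By Lemma 3 there is $f\in B_{Y^*}$ with $f(y+u_m)\to r$ along a subsequence. Fix $n$, and take the limit along that subsequence in $\operatorname{Re}f(y_n+u_m)\le\|y_n+u_m\|$. We obtain
$$\operatorname{Re}f(y_n-y)\le\tau(y_n)-r\le\delta_n .$$
Since $\varepsilon_nu_n=(y_n-y)+(y-y_{n+1})$, it follows that
$$\operatorname{Re}f(u_n)\le2\delta_n/\varepsilon_n\longrightarrow0 .$$
Hence $r\le\operatorname{Re}f(y)\le\|y\|$, contradicting (4). ∎

**Remark.** Han and Kim record, after their Theorem 2.8, a conjecture from [6]: if $\mathcal K(\ell_1,Y)$ is an M-ideal, then $Y$ has property $(m_\infty)$. This means that
$$\limsup\|y+w_n\|=\max\{\|y\|,\ \limsup\|w_n\|\}$$
for every $y\in Y$ and every weakly null sequence $(w_n)$.

This identity follows from (F). Call the right-hand side $m$. Scaling (F) gives $\limsup\|y\pm w_n\|\le m$. If $m=\|y\|$, the reverse inequality is weak lower semicontinuity of the norm. If $m=\limsup\|w_n\|$, it follows from $2\|w_n\|\le\|y+w_n\|+\|y-w_n\|$. So the conjecture holds by the proof of C(3), and by Section 5 the same conclusion follows from the ACPP alone.
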